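\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern,mathtools,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{hall}{Hall's marriage theorem}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\id}{\mathrm{id}}

\title{A short proof of list packing bounds for bounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cambie, Cames van Batenburg, Davies and Kang proved that graphs of maximum degree $\Delta\ge 3$ have list and correspondence packing number at most $2\Delta-2$. Together with their result on cycles, this settles the first cases of their conjecture on bounded degree graphs. We give one short argument for all $\Delta\ge3$, with no computer assistance and no exceptional graphs. We pack two suitable vertices first and then finish greedily, using only Hall's theorem. We also give a brief proof for cycles.
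\end{abstract}

\section{Introduction}

In list colouring, each vertex of a graph comes with its own set of permitted colours, and one looks for a proper colouring that respects these sets. List packing, introduced in~\cite{CCDK21}, asks to use up all the permitted colours in disjoint colourings.

To be precise, a \emph{$k$-list-assignment} $L$ of a graph $G$ gives each vertex $v$ a set $L(v)$ of $k$ colours. An \emph{$L$-packing} consists of $k$ proper colourings $c_1,\dots,c_k$ of $G$ such that $\{c_1(v),\dots,c_k(v)\}=L(v)$ for all $v$. The \emph{list packing number} $\chi_\ell^\star(G)$ is the smallest $k$ for which every $k$-list-assignment has a packing. Its analogue for correspondence colouring, recalled in Subsection~\ref{sub:defns}, is denoted $\chi_c^\star(G)$ and satisfies $\chi_\ell^\star(G)\le\chi_c^\star(G)$.

Cambie, Cames van Batenburg, Davies and Kang proposed the following bounds in terms of the maximum degree $\Delta(G)$. Complete graphs show that neither could be lowered when $\Delta(G)\ge2$.

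\begin{conjecture}[\cite{CCDK23}]\label{conj:degree}
Every graph $G$ satisfies $\chi_\ell^\star(G)\le\Delta(G)+1$ and $\chi_c^\star(G)\le 2\lceil(\Delta(G)+1)/2\rceil$.
\end{conjecture}

\noindent
Their main result confirms the conjecture for small degrees.

\begin{theorem}[{\cite[Thm.~4]{CCDK23}}]\label{thm:small}\hfill
\begin{enumerate}[(i)]
\item If $\Delta(G)\in\{2,3\}$, then $\chi_\ell^\star(G)\le\Delta(G)+1$.
\item If $\Delta(G)\in\{2,3,4\}$, then $\chi_c^\star(G)\le 2\lceil(\Delta(G)+1)/2\rceil$.
\end{enumerate}
\end{theorem}

\noindent
They also showed that $\chi_c^\star(G)\le2\Delta(G)-2$ whenever $\Delta(G)\ge4$~\cite[Thm.~6]{CCDK23}. The next statement contains this bound, as well as all of Theorem~\ref{thm:small} apart from the list bound for $\Delta(G)=2$.

\begin{theorem}[\cite{CCDK23}]\label{thm:main}
Let $m\ge2$ be an integer. If $\Delta(G)\le m+1$, then $\chi_\ell^\star(G)\le\chi_c^\star(G)\le 2m$.
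\end{theorem}

Our purpose is to give simpler proofs of Theorems~\ref{thm:small} and~\ref{thm:main}.

The original proof of Theorem~\ref{thm:main} has three parts. The graph $K_4$ is checked by computer, as was also done by Yuster~\cite{Yus21}. The other cubic graphs need a second computer check. For $m\ge3$, a packing is extended to the two ends of an edge, by classifying the ways in which Hall's condition can fail and then analysing a further sequence of cases.

The case $m=2$ has since been revisited. Cranston and Smith-Roberge~\cite{CSR24} treated by hand a class containing the triangle-free subcubic graphs; see also~\cite{CCZ23}. Recently, Cambie, Cames van Batenburg and Zhu~\cite{CCZ26} found a very short proof that a union of $r$ forests has correspondence packing number at most $2^r$. Since a subcubic graph is a union of two forests, this settles $m=2$, and for that case alone we claim no gain over their argument. For $4$-regular graphs, however, it gives $8$ where $6$ is required. At the other extreme, Zhang~\cite{Zha26} proved $\chi_c^\star(G)\le(1+o(1))\Delta(G)$ by an iterated random colouring procedure, which is much stronger for large degrees but does not cover small ones. We are not aware of an earlier simplification of the proof for all $m\ge3$.

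Our proof treats every $m\ge2$ at once. Its plan is taken from Lov\'asz's proof of Brooks' theorem~\cite{Lov75}, in which two non-adjacent neighbours $x,y$ of a vertex $v$ receive the same colour, and the rest of the graph is coloured greedily towards $v$. In a packing, each vertex receives a permutation of its list. The new observation is that the permutations at $x$ and $y$ need not be equal in order to protect $v$. It is enough that they differ in at most $m$ places, or by two disjoint $m$-cycles, and one of these can be arranged even if $x$ and $y$ are adjacent. Thus complete graphs and cut vertices, both special cases for Brooks' theorem, need no separate attention here.

\subsection{Notation, definitions, preliminaries}\label{sub:defns}

Graphs are finite and simple. We write $[k]=\{1,\dots,k\}$ and denote the group of permutations of $[k]$ by $S_k$. A permutation $f$ \emph{moves} $i$ if $f(i)\ne i$, and it \emph{avoids} a permutation $g$ if $f(i)\ne g(i)$ for every $i$.

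A \emph{$k$-fold correspondence-cover} of $G$ specifies a list $L(v)$ of size $k$ for each vertex $v$, and a matching between $L(u)$ and $L(v)$ for each edge $uv$. A \emph{packing} of the cover is an ordering $c_1(v),\dots,c_k(v)$ of each list $L(v)$ such that $c_i(u)$ is not matched to $c_i(v)$ for any edge $uv$ and any $i\in[k]$. The \emph{correspondence packing number} $\chi_c^\star(G)$ is the smallest $k$ for which every $k$-fold correspondence-cover has a packing. Matching equal colours turns a list-assignment into a cover, whence $\chi_\ell^\star(G)\le\chi_c^\star(G)$.

Enlarging a matching only adds constraints, so we take all matchings in a cover to be perfect. Once every list is labelled by $[k]$, the matching from $L(u)$ to $L(v)$ is a permutation $\sigma_{uv}\in S_k$, with $\sigma_{vu}=\sigma_{uv}^{-1}$. A packing is then a choice of $\vec c(v)\in S_k$ for each vertex $v$ such that
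\begin{equation}\label{eq:edge}
\vec c(v)\text{ avoids }\sigma_{uv}\circ\vec c(u)\qquad\text{for every edge }uv.
\end{equation}
This condition is symmetric in $u$ and $v$. To \emph{pack} a vertex $v$ is to choose $\vec c(v)$ so that~\eqref{eq:edge} holds for all neighbours $u$ packed earlier.

The only outside result we use is the following.

\begin{hall}[\cite{Hal35}]
A bipartite graph with parts $R$ and $C$ of equal size has a perfect matching if $|N(A)|\ge|A|$ for all $A\subseteq R$.
\end{hall}

\subsection{Outline of the paper}

Section~\ref{sec:cycles} deals with list packing for maximum degree $2$. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and deduce Theorem~\ref{thm:small}. Section~\ref{sec:conclusion} comments on the limits of the method.

\section{Paths and cycles}\label{sec:cycles}

When all lists are equal, the cyclic shifts of one proper colouring form a packing. The proofs in~\cite{CCDK23,CSR24} use this observation and handle unequal lists by a separate extension argument. In fact, cyclic shifts always suffice.

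\begin{proposition}\label{prop:cycles}
If $\Delta(G)\le2$, then $\chi_\ell^\star(G)\le3$.
\end{proposition}

\begin{proof}
Each component of $G$ is a subgraph of a cycle, so we may assume that $G$ is a cycle $v_1\cdots v_n$ with $n\ge3$. Given a $3$-list-assignment $L$, choose the numbering so that $L(v_1)\ne L(v_n)$, unless all lists are equal. For $j=1,\dots,n$ in turn, choose a bijection $\lambda_j\colon\mathbb Z_3\to L(v_j)$ so that, for $j\ge2$, each colour of $L(v_{j-1})\cap L(v_j)$ keeps the label it had at $v_{j-1}$. Any shifts $s_1,\dots,s_n\in\mathbb Z_3$ define three disjoint colourings
\[
c_i(v_j)=\lambda_j(i+s_j),\qquad i\in\mathbb Z_3.
\]
For $2\le j\le n$, these are proper on the edge $v_{j-1}v_j$ provided that $s_{j-1}\ne s_j$.

On the remaining edge $v_nv_1$, a common colour $\lambda_1(p)=\lambda_n(q)$ causes a conflict only if $s_n-s_1=q-p$. Either there are at most two common colours, or all lists are equal, in which case $\lambda_1=\lambda_n$ and only $s_n-s_1=0$ is excluded. So we can choose $s_1$ and $s_n$ without conflict on this edge. Now choose $s_2,\dots,s_{n-1}$ one at a time, each different from the at most two shifts already chosen at its neighbours.
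\end{proof}

\section{Subcubic graphs and larger maximum degree}\label{sec:main}

Fix $m\ge2$. Call $\pi\in S_{2m}$ \emph{safe} if it moves at most $m$ points or is a product of two disjoint $m$-cycles. Note that the inverse of a safe permutation is safe.

The first lemma explains the name. Part~\ref{itm:greedy} is the greedy step behind the degeneracy bound of~\cite{CCDK21}. Rectangular obstructions like the one in the proof are also studied in~\cite{CCDK23,CH23,CSR24}.

\begin{lemma}\label{lem:extend}
Let $f_1,\dots,f_d\in S_{2m}$. Some permutation avoids all of $f_1,\dots,f_d$ if either
\begin{enumerate}[(i)]
\item\label{itm:greedy} $d\le m$; or
\item\label{itm:last} $d=m+1$, $f_1=\id$ and $f_2$ is safe.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. In the grid $[2m]\times[2m]$, say that $f_j$ \emph{blocks} the cells $(a,f_j(a))$, one in each row and one in each column. The unblocked cells contain no perfect matching of rows to columns. By Hall's theorem, there is a set $A$ of rows whose unblocked cells lie in at most $|A|-1$ columns. Hence there is a set $B$ of columns with $|A|+|B|=2m+1$ such that all of $A\times B$ is blocked. Both sets are non-empty, and looking at one row and one column gives $|A|,|B|\le d$. This is impossible in case~\ref{itm:greedy}.

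In case~\ref{itm:last} it forces $\{|A|,|B|\}=\{m,m+1\}$. Inverting all the $f_j$ exchanges rows with columns and preserves the hypothesis, so we may assume that $|A|=m$. For each $a\in A$, the values $f_1(a),\dots,f_{m+1}(a)$ must then be the $m+1$ distinct elements of $B$. Since $f_1=\id$, we get $B=A\cup\{b\}$ for some $b\notin A$. Moreover, $f_2$ moves every point of $A$, and it sends at most one of them out of $A$.

It follows that $f_2(A)=A$. Indeed, if $f_2$ moves at most $m$ points, then $A$ is exactly the set of moved points. If $f_2$ consists of two $m$-cycles, then $A$ is one of them, as otherwise $A$ contains some but not all points of each cycle, and each cycle sends a point out of $A$.

So neither $f_1$ nor $f_2$ blocks any of the $m$ cells of $A\times\{b\}$. The other $m-1$ permutations block at most one each, a contradiction.
\end{proof}

Next, a single edge cannot rule out every safe permutation.

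\begin{lemma}\label{lem:safe}
Every $\tau\in S_{2m}$ is avoided by some safe permutation.
\end{lemma}

\begin{proof}
If $\tau$ moves fewer than $m$ points, let $\pi$ be a uniformly random product of two disjoint $m$-cycles. Each $\pi(i)$ is uniform on $[2m]\setminus\{i\}$, so $\pi$ agrees with $\tau$ somewhere with probability at most $(m-1)/(2m-1)<1$.

Otherwise, let $\pi$ fix $m$ of the points moved by $\tau$, and let $X$ be the set of the other $m$ points. Take a permutation $\rho$ of $X$ with $\rho(i)=\tau(i)$ whenever both $i$ and $\tau(i)$ lie in $X$. On $X$, let $\pi$ be $\rho$ followed by an $m$-cycle on $X$. As $m\ge2$, we have $\pi(i)\in X\setminus\{\rho(i)\}$ for all $i\in X$. Thus $\pi$ avoids $\tau$ and moves at most $m$ points.
\end{proof}

It remains to find the two vertices to pack first. Because they are allowed to be adjacent, the familiar device of maximising a component applies directly.

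\begin{lemma}\label{lem:pair}
Every connected graph $G$ of minimum degree at least $3$ has distinct vertices $x,y$ with a common neighbour such that $G\setminus\{x,y\}$ is connected.
\end{lemma}

\begin{proof}
Choose distinct $x,y$ with a common neighbour, and the vertex set $K$ of a component of $G\setminus\{x,y\}$, so that $|K|$ is maximum. As $G$ is connected, we may assume that $x$ has a neighbour in $K$. Suppose that some vertex $w$ lies outside $K\cup\{x,y\}$. Then $w$ has no neighbour in $K$, so it has two neighbours $x',y'$ outside $K\cup\{x\}$. But $K\cup\{x\}$ lies in one component of $G\setminus\{x',y'\}$, contradicting maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ is connected. Fix a $2m$-fold correspondence-cover of $G$. By Lemma~\ref{lem:extend}\ref{itm:greedy}, a vertex can be packed whenever at most $m$ of its neighbours are packed, and in particular whenever it has an unpacked neighbour. So if some vertex $v$ has degree at most $m$, we can pack all vertices in order of non-increasing distance from $v$.

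Otherwise $G$ is $(m+1)$-regular. Take $x,y$ from Lemma~\ref{lem:pair}, with common neighbour $v$, and label $L(x)$ and $L(y)$ so that $\sigma_{xv}=\sigma_{yv}=\id$. Put $\vec c(x)=\id$ and $\vec c(y)=\pi$, where $\pi$ is safe. If $xy$ is an edge, we use Lemma~\ref{lem:safe} to choose $\pi$ avoiding $\sigma_{xy}$, so that~\eqref{eq:edge} holds on that edge.

Now pack the remaining vertices in order of non-increasing distance from $v$ in the connected graph $G\setminus\{x,y\}$. Each of them other than $v$ still has an unpacked neighbour when its turn comes. Finally, $\vec c(v)$ has to avoid $m+1$ permutations, of which those from $x$ and $y$ are $\id$ and $\pi$. This is possible by Lemma~\ref{lem:extend}\ref{itm:last}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Proposition~\ref{prop:cycles} gives $\chi_\ell^\star(G)\le3$ for $\Delta(G)=2$. Theorem~\ref{thm:main} with $m=2$ gives $\chi_\ell^\star(G)\le\chi_c^\star(G)\le4$ for $\Delta(G)\in\{2,3\}$, and with $m=3$ it gives $\chi_c^\star(G)\le6$ for $\Delta(G)=4$.
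\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

In the proof of Theorem~\ref{thm:main}, every valid choice after the first two vertices leads to a packing. This is why the argument is short, and it is also why it stops at $2\Delta-2$. With lists of size $2m-1$, already $m$ packed neighbours can block an $m\times m$ square of cells, and then the greedy step fails.

As far as we know, the smallest open case of Conjecture~\ref{conj:degree} is the list bound for maximum degree $4$. Graphs of maximum average degree less than $4$ have correspondence packing number at most $5$~\cite{CCZ23,CSR24}, so only $4$-regular graphs remain. Since $\chi_c^\star(K_5)=6$~\cite{CCDK23}, the list structure has to be used somewhere, as it was in Section~\ref{sec:cycles}.

\begin{question}
Can a careful choice of the first few vertices, next to an edge whose ends have different lists, be used to show that $\chi_\ell^\star(G)\le5$ for every $4$-regular graph $G$?
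\end{question}

\end{document}
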